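\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\Large {\bf The ghost--free covariant completions\\[1ex] of a Fierz--Pauli mass matrix}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.4cm}

\subsection*{\centering Abstract}

We determine the ghost--free non--derivative interactions of $\cN$ metrics with Einstein--Hilbert kinetic terms. The potential is only assumed to be covariant and analytic around a Minkowski vacuum with one massless and $\cN-1$ massive, non--tachyonic, Fierz--Pauli gravitons. It need not be polynomial in the vielbeins, nor parity even. We show that the lapse constraints of the linear theory survive if and only if the potential is a tree of bi--gravity couplings and of determinants of sums of vielbeins. For all these theories we then complete the nonlinear constraint analysis in a neighborhood of the vacuum, and find $2+5(\cN-1)$ degrees of freedom. For the determinant interaction this count had been obtained only for vielbeins with equal boosts. In general, the constraints that remove the ghost momenta equate the mean curvatures assigned to a time slice by the different spin--connections. One consequence of the classification is that a generic mass matrix for four or more metrics has no ghost--free completion.

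\newpage
\setcounter{page}{1}

\section{Introduction}
\label{sc:intro}

A graviton mass is among the simplest ways to change gravity at large distances, and it has often been considered in connection with the acceleration of the Universe. At the linear level the mass term is fixed by the work of Fierz and Pauli (FP)~\cite{fp}. The difficulty lies in its nonlinear completion. As Boulware and Deser showed~\cite{bd}, in a generic completion the lapse function ceases to be a Lagrange multiplier. A constraint is lost, and the graviton acquires a sixth polarization, which is a ghost.

Groot Nibbelink and Peloso~\cite{gp} noticed that the FP structure appears when a determinant is expanded in vielbein perturbations. They obtained a covariant completion by coupling two vielbeins through $\langle e_+^2e_-^2\rangle$, where $\langle ABCD\rangle$ is the symmetric multilinear form with $\langle A^4\rangle=\det A$. Their analysis of the spectrum was linear, and they remarked that their criteria did not single out a theory. For two metrics both issues have since been settled. The model of~\cite{gp} belongs to the family of potentials of de Rham, Gabadadze and Tolley~\cite{drgt}, which Hassan and Rosen proved to be ghost--free, also when both metrics are dynamical~\cite{hr} (see~\cite{bialg} for the constraint algebra). The uniqueness of this family is discussed in~\cite{banados}.

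With more than two metrics much less has been established. Hinterbichler and Rosen~\cite{hiro} proposed the potentials
\be
\Phi=\sum_{I,J,K,L}\beta^{IJKL}\,\langle e_Ie_Je_Ke_L\rangle~,
\label{wedge}
\ee
with totally symmetric $\beta$. Pairwise couplings without loops are ghost--free, but loops and generic couplings are not~\cite{loops,drt}. Hassan and Schmidt--May~\cite{hsm} found that the determinant of a sum of vielbeins preserves the lapse constraints, without deriving the further constraints which must accompany them. The closest works to the present one are two papers by Flinckman and Hassan. In~\cite{fh1} the missing constraints of the determinant theory are obtained under the ansatz that all vielbeins have equal boosts. In~\cite{fh2} it is argued that, within the class~(\ref{wedge}), the determinant is the only irreducible interaction of more than two vielbeins which passes a necessary condition for the absence of ghosts. It is also shown there that trees of determinants and pair couplings pass this condition.\footnote{A companion paper on generalizations of~(\ref{wedge}) is announced in~\cite{fh2}. We have not seen it.} This leaves two questions. The first is whether these trees are ghost--free when no ansatz is made. The second, raised in~\cite{hsm}, is whether there are ghost--free interactions outside the class~(\ref{wedge}).

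We answer both. Consider the action
\be
S=\int\d^4x\,\Big[\sum_{I=1}^{\cN}\frac12M_I^2\sqrt{-g_I}\,R_I-V(g_1,\ldots,g_\cN)\Big]~,
\label{action}
\ee
where $V$ is any scalar density without derivatives which is analytic around the vacuum $g_I=\eta$. (Constant conformal factors between the backgrounds are absorbed by rescaling the metrics.) Writing $g_I=(1+h_I)^T\eta\,(1+h_I)$, with $\eta h_I$ symmetric, we assume the FP form
\be
V=\frac12\sum_{I,J}\cM^{IJ}\big(\tr h_Ih_J-\tr h_I\,\tr h_J\big)+\cO(h^3)~.
\label{fpmatrix}
\ee
The squared masses are the eigenvalues of $\cM^{IJ}/(M_IM_J)$. Covariance makes one of them vanish, and we require the others to be positive. Our result is that, in a neighborhood of the vacuum, the following two properties are equivalent:
\begin{itemize}
\item[(i)] Once the relative shifts are eliminated, the Hamiltonian is linear in all the lapses.
\item[(ii)] $V$ is obtained by eliminating the relative Lorentz frames from a tree of pair couplings and determinants, eqs.~(\ref{tree})--(\ref{blocks}) below.
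\end{itemize}
Moreover, whenever they hold:
\begin{itemize}
\item[(iii)] Conservation of the $\cN$ lapse constraints gives exactly $\cN-1$ further constraints, whose conservation fixes the ratios of the lapses algebraically. The theory has $2+5(\cN-1)$ degrees of freedom.
\end{itemize}
Property (i) is the usual necessary criterion for the absence of the Boulware--Deser ghost~\cite{bd,cnp,fh2}. We thus find that it is also sufficient, and we obtain all of its solutions.

The classification rests on the positivity of the masses, which is used twice. First, it turns (i) into the statement that $V$ is concave in the lapses, while the elimination of relative rotations produces a convex term. The two are compatible only for trees. Second, it forbids all corrections built from commutators of the $h_I$, since they would produce a pole when the time slices become null. The count (iii) follows from the Bianchi and Jacobi identities, and it does not require solving for the boosts.

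The paper is organized as follows. Section~\ref{sc:lapse} puts (i) in covariant form. Section~\ref{sc:trees} describes the trees and shows that they satisfy it. The converse is proved in Section~\ref{sc:diag} for diagonal metrics, and in Section~\ref{sc:unique} for general ones. Section~\ref{sc:dof}, which derives (iii), does not depend on these two sections. Some consequences are discussed in Section~\ref{sc:concl}, while conventions and a few computations are collected in Appendix~\ref{sc:details}.

\section{Multi--gravity and the lapse constraints}
\label{sc:lapse}

We regard $V$ as a function of vielbeins $e_{I\mu}{}^a$, invariant under a separate Lorentz transformation of each. A vielbein potential with only the diagonal Lorentz symmetry takes this form after its relative frames are integrated out, provided that their quadratic term is nondegenerate. Covariance means that
\be
V(e_1A,\ldots,e_\cN A)=\det A\;V(e_1,\ldots,e_\cN)
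\label{cov}
\ee
for matrices $A$ near the identity acting on the spacetime index. Hence $V$ is homogeneous of degree one in each column of the vielbeins, it depends on the shifts only through their differences, and $\sum_J\cM^{IJ}=0$. By assumption $\cM$ is positive definite on the vectors whose components sum to zero. We denote its inverse on this space by $\cM^+$.

For a covector $n$ and Lorentz vectors $\xi_I^a$ we define the quadratic form
\be
\cA(n)(\xi,\xi)=\frac{\d^2}{\d s^2}\,V\big(e_{I\mu}{}^a+s\,n_\mu\xi_I^a\big)\Big|_{s=0}~.
\ee
At the vacuum, eq.~(\ref{fpmatrix}) gives
\be
\cA_0(n)(\xi,\xi)=\frac12\sum_{I,J}\cM^{IJ}\big(n^2\,\xi_I\cdot\xi_J-(n\cdot\xi_I)(n\cdot\xi_J)\big)~.
\label{A0}
\ee
Let $\nu_I^a$ be the future unit vector orthogonal to the spatial components $e_{Ii}{}^a$. The lapses and shifts are defined by
\be
e_{I0}{}^a=N_I\,\nu_I^a+N_I^i\,e_{Ii}{}^a~.
\label{adm}
\ee
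Therefore $\cA(\d t)$ is the Hessian of $V$ with respect to lapses and shifts, at fixed spatial metrics $\gamma_I$. The Hamiltonian is
\be
H=\int\d^3x\,\Big[\sum_I\big(N_I\cH_I+N_I^i\cH_{Ii}\big)+V\Big]~,
\label{ham}
\ee
where $\cH_I$ and $\cH_{Ii}$ are the constraint functions of general relativity in sector $I$.

By~(\ref{A0}), $\cA(\d t)$ is negative definite on the $3(\cN-1)$ relative shifts near the vacuum, so these can be eliminated. The Hessian of the resulting Hamiltonian in the lapses is the Schur complement of the shift block. It vanishes precisely when the rank of $\cA(\d t)$ does not exceed the size of this block. By~(\ref{cov}), the same bound on the rank then holds for all $n$ close to $\d t$. Since the minors of $\cA(n)$ are polynomials in $n$, property (i) is equivalent to
\be
\mathrm{rank}\,\cA(n)\leq3(\cN-1)\qquad\text{for all }n~.
\label{rank}
\ee

We will use two elementary consequences. If a symmetric form is nondegenerate on a subspace $Y$ whose dimension equals its rank, then
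\be
\cA(\xi,\xi)=\cA(\xi,\cdot\,)\;\cA_Y^{-1}\;\cA(\,\cdot\,,\xi)~,
\label{schur}
\ee
where $\cA_Y$ is the restriction to $Y$. Taking for $Y$ the relative shifts, we see that~(\ref{rank}) makes $\cA(\d t)$ negative semi--definite. In particular, $V$ is a concave function of the lapses.

\section{Trees of vielbein interactions}
\label{sc:trees}

Expanding~(\ref{wedge}) around $e_I=1+F_I$, one finds
\be
\Phi=\sum_{I,J}B^{IJ}\Big[1+\tr F_I+\frac12\big(\tr F_I\,\tr F_J-\tr F_IF_J\big)\Big]+\cO(F^3)~,
\label{expand}
\ee
with $B^{IJ}=\sum_{K,L}\beta^{IJKL}$. Minkowski space is a solution when $\sum_JB^{IJ}=0$, and then $\cM=-B$.

Consider a collection of subsets $\alpha\subset\{1,\ldots,\cN\}$, each with $|\alpha|\geq2$ members, which we call blocks. We require the graph joining every block to its members to be a tree containing all $\cN$ labels. It follows that $\sum_\alpha(|\alpha|-1)=\cN-1$. The tree potentials~\cite{hsm,fh2} are
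\be
\Phi=\sum_I\Lambda_I\det e_I+\sum_\alpha\Phi_\alpha~,
\label{tree}
\ee
where
\be
\Phi_\alpha=\begin{cases}
b_1\langle e_I^3e_J\rangle+b_2\langle e_I^2e_J^2\rangle+b_3\langle e_Ie_J^3\rangle~,&\alpha=\{I,J\}~,\\[1ex]
c\,\det u~,\qquad u=\sum_{I\in\alpha}r_Ie_I~,&|\alpha|\geq3~.
\end{cases}
\label{blocks}
\ee
Each block has its own constants, with $r_I\neq0$ and $\sum_{I\in\alpha}r_I=1$. They are restricted only by the positivity of the masses, and the $\Lambda_I$ are tuned to give a Minkowski vacuum.

To eliminate the Lorentz frames, we associate with a pair the two--form $e_I{}^a\wedge e_{Ja}$, and with a determinant the two--forms $e_I{}^a\wedge u_a$, $I\in\alpha$. One of the latter is redundant, since their sum weighted by $r_I$ vanishes. This leaves $\cN-1$ two--forms, which we call $S_A$.

When the two--forms of a block vanish, $\Phi_\alpha$ is stationary under independent Lorentz transformations $\delta e_I=\lambda_Ie_I$. Indeed, for a determinant the variation is $c\det u\sum_Ir_I\tr(\lambda_Ie_Iu^{-1})$, and $\eta\,e_Iu^{-1}$ is symmetric. For a pair it is a sum of terms $\tr(\lambda X^m)$ with $X=e_Je_I^{-1}$, and $\eta X^m$ is symmetric. At the vacuum, the linearized equations $S_A=0$ equate the $\lambda_I$ within each block, and so fix all relative frames. By the implicit function theorem, $S_A=0$ has a unique nearby solution for the relative frames for all metrics near the vacuum. The nearby stationary point of $\Phi$ is unique as well, because the term $\frac12\sum\cM^{IJ}\tr\lambda_I\lambda_J$ in~(\ref{expand}) is nondegenerate in the relative frames. The two therefore coincide. We write $V_*$ for the analytic function of the metrics obtained by evaluating $\Phi$ at $S_A=0$.

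Since $n\wedge n=0$, the substitution $e_I\to e_I+\xi_In$ acts linearly on the two--forms,
\be
S_A\;\to\;S_A+n\wedge\sigma_A(\xi)~.
\label{sigma}
\ee
The one--forms $\sigma_A$ are linear in $\xi$ and independent of $n$. At the vacuum they are $\xi_I-\xi_J$ for a pair, and $\xi_I-\sum_Jr_J\xi_J$ for a determinant. Hence the map $\xi\mapsto(\sigma_A,\xi_\cN)$ is invertible near the vacuum.

Now suppose that $S_A=0$ and $n\wedge\sigma_A(\xi)=0$. Then $S_A$ vanishes along the whole line $e_I+s\,\xi_In$, so that $\partial V_*/\partial e=\partial\Phi/\partial e$ on this line. But $n_\mu\partial\Phi/\partial e_{I\mu}{}^a$ is constant along it, again because $n\wedge n=0$. Thus the form $\cA_*$ of $V_*$ obeys
\be
\cA_*(n)(\xi,\cdot\,)=0\qquad\text{whenever}\qquad n\wedge\sigma_A(\xi)=0~.
\label{kernel}
\ee
These are $3(\cN-1)$ conditions on $\xi$, so~(\ref{rank}) holds. This is the mechanism of~\cite{hiro,hsm} in covariant form, and it shows that (ii) implies (i).

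\section{Diagonal backgrounds and their perturbations}
\label{sc:diag}

We now start from an arbitrary potential satisfying~(\ref{rank}), and evaluate it on diagonal vielbeins. Take $n=\d x^\mu$, so that $\cA(n)$ is the Hessian with respect to the $\mu$--th columns. The rotations by $\pi$ around the three spatial axes leave the background invariant, and each off--diagonal entry is odd under at least one of them. Hence the Hessian does not mix diagonal and off--diagonal entries. By~(\ref{A0}) the off--diagonal entries already account for rank $3(\cN-1)$, so the Hessian in the diagonal entries of the column vanishes.

Together with homogeneity, this makes $V$ linear in each of the four sets of diagonal entries. It is also symmetric in them. Indeed, each term in its Taylor series is invariant under the complexified Lorentz group, which contains elements that permute the diagonal entries of the $h_I$. Therefore there is a symmetric tensor $\beta$ such that $V$ agrees with~(\ref{wedge}) on diagonal vielbeins. Comparison of~(\ref{fpmatrix}) with~(\ref{expand}) gives $B=-\cM$.

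To constrain $\beta$, we switch on one off--diagonal component:
\be
e_I=\mathrm{diag}\,(a_I,E_I,b_I)~,\qquad
E_I=\begin{pmatrix}1+z_I+x_I&y_I\\y_I&1+z_I-x_I\end{pmatrix}~.
\label{twod}
\ee
Let $v$ be the restriction of $V$ to such block--diagonal vielbeins, with $a_I$ and $b_I$ near one. For $n=\d x^1$, the rotation by $\pi$ around the third axis separates the entries $e_{I1}{}^0,e_{I1}{}^3$ from the first columns of the $E_I$. The former account for rank at least $2(\cN-1)$. So the Hessian of $v$ in the first columns of the $E_I$ has rank at most $\cN-1$.

We compare $v$ with the function
\be
v_*=\max_\theta\,\sum_{I,J}Q^{IJ}\,\mathrm{Re}\Big[e^{i(\theta_I-\theta_J)}\big((1+z_I)(1+z_J)-w_I\bar w_J\big)\Big]~,
\label{vstar}
\ee
where $w_I=x_I+iy_I$, $Q^{IJ}=\sum_{K,L}\beta^{IJKL}a_Kb_L$, and the maximum is the local one near $\theta=0$. The expression being maximized is the polarized determinant of the $E_I$, rotated by the angles $\theta_I$, so it is linear in their first columns. As only $\cN-1$ relative angles are eliminated, the Hessian of $v_*$ in these columns also has rank at most $\cN-1$.

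The difference $v-v_*$ vanishes for $y=0$, and it is even in $y$ because of the rotation by $\pi$ around the first axis. A rotation by $\pi/4$ in the $(1,2)$ plane sends $w\to iw$, so the same statements hold for $x$. Thus every monomial in $v-v_*$ contains at least two $x$'s and two $y$'s. Its quartic part in $(x,y,z)$ is then quadratic in $x$ and independent of $z$.

This quartic part must vanish. To see it, apply~(\ref{schur}) to both $v$ and $v_*$, with $Y$ the relative variations of $(E_I)_{21}$ and $\xi$ a variation of $(E_I)_{11}$. The mixed entries of the two Hessians are of first order in $(x,y,z)$, and the Hessians differ at second order. The right hand sides of~(\ref{schur}) therefore differ only at third order. Hence the quartic part of $v-v_*$ has vanishing second derivatives with respect to the $(E_I)_{11}$, that is, with respect to the $x_I$. Being quadratic in $x$, it is zero.

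We can now read off $V$ from~(\ref{vstar}). Setting $z=0$ and $w\to\epsilon w$, we get
\be
V=\sum_{I,J}Q^{IJ}\big(1-\epsilon^2\,\mathrm{Re}\,w_I\bar w_J\big)+\epsilon^4f+\cO(\epsilon^5)~,\qquad
f=\max_\theta\big[2\,\theta\cdot j_Q-\theta\cdot\Delta_Q\theta\big]~,
\label{quartic}
\ee
where
\be
j_Q^I=\sum_JQ^{IJ}A_{IJ}~,\qquad A_{IJ}=\mathrm{Im}\,w_I\bar w_J~,\qquad
(\Delta_Q\theta)^I=\sum_JQ^{IJ}(\theta_I-\theta_J)~.
\ee
For $a=b=1$ we have $\Delta_Q=\cM$, so $\Delta_Q$ is positive on relative angles for nearby $a,b$. The maximum is attained at the solution of $\Delta_Q\theta=j_Q$ with $\sum_I\theta_I=0$.

The $a_I$ are the lapses, and $Q$ is linear in them. Denote by a prime the derivative along any straight line in the space of lapses. Then $f'=2\theta\cdot j_{Q'}-\theta\cdot\Delta_{Q'}\theta$ and $\Delta_Q\theta'=j_{Q'}-\Delta_{Q'}\theta$, whence
\be
f''=2\,\theta'\cdot\Delta_Q\theta'\geq0~.
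\ee
On the other hand, the terms of lower order in~(\ref{quartic}) are linear in the lapses, so the concavity of $V$ requires $f''\leq0$. We conclude that $\theta'=0$. The rotations must be independent of the lapses, which is the condition imposed on~(\ref{wedge}) in~\cite{drt,fh2}. Here it has been derived for an arbitrary potential.

Since $Q$ is symmetric in $a$ and $b$, the angles are independent of $b$ too, so they are given by $\theta=\cM^+j_B$. By bilinearity in $a$ and $b$,
\be
j_Q=\Delta_Q\,\cM^+j_B\qquad\text{for}\qquad Q^{IJ}=\beta^{IJKL}~,
\label{cond}
\ee
with any fixed $K,L$. This relation is linear in $A$, and the matrices $\mathrm{Im}\,w_I\bar w_J$ span all anti--symmetric matrices. Contract~(\ref{cond}) with an arbitrary vector $\phi$, and use $2\phi\cdot j_Q=\sum Q^{IJ}(\phi_I-\phi_J)A_{IJ}$. With $\psi=\cM^+\Delta_Q\phi$, the result is
\be
Q^{IJ}(\phi_I-\phi_J)=B^{IJ}(\psi_I-\psi_J)\qquad\text{for all }I,J~.
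\label{cut}
\ee

Eq.~(\ref{cut}) can be solved with the help of a graph. Join $I\neq J$ by an edge when $B^{IJ}\neq0$. This graph is connected, because $\cM$ has a single zero mode. Its blocks, in the sense of graph theory, form a tree as in Section~\ref{sc:trees} (see Appendix~\ref{sc:details}). By~(\ref{cut}), $\beta^{IJKL}=0$ if $I\neq J$ are not joined. The distinct labels of a nonzero component of $\beta$ are thus pairwise joined, and they lie in one block. A block with two members then contributes a pair coupling of the form~(\ref{blocks}).

In a larger block, divide~(\ref{cut}) by $B^{IJ}$ and sum around a cycle. The right hand side gives zero. Choosing $\phi$ to be supported on one vertex of the cycle, we learn that $Q^{IJ}/B^{IJ}$ is the same on the two edges which meet there. Any two edges of the block lie on a common cycle, so
\be
\beta^{IJKL}=B^{IJ}\rho^{KL}\qquad\text{for }I\neq J\text{ in }\alpha~,
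\ee
where $\rho$ is symmetric, supported in $\alpha$, and $\sum_{K,L}\rho^{KL}=1$. Put $r_K=\sum_L\rho^{KL}$. For distinct $I,J,K\in\alpha$, the symmetry of $\beta$ gives
\be
B^{IJ}\rho^{KL}=B^{IK}\rho^{JL}~,\qquad B^{IJ}r_K=B^{IK}r_J~.
\label{symm}
\ee
Some $r_K$ is nonzero, and every other $J\in\alpha$ has a neighbor $I\neq K$ in $\alpha$. Hence all the $r_J$ are nonzero. The second relation in~(\ref{symm}) then says that $B^{IJ}/(r_Ir_J)$ has a common value $c\neq0$ for all $I\neq J$ in $\alpha$. The first says that $\rho^{KL}/r_K$ is independent of $K$, so that $\rho^{KL}=r_Kr_L$. Therefore
\be
\beta^{IJKL}=c\,r_Ir_Jr_Kr_L
\ee
within the block, unless all four labels coincide. The remaining components are cosmological constants. We have shown that $\beta$ defines a tree potential.

\section{Uniqueness of the nonlinear completion}
\label{sc:unique}

Let $V_*$ be the potential of this tree. Diagonal vielbeins satisfy $S_A=0$, so $D=V-V_*$ vanishes on diagonal metrics. It remains to show that $D$ vanishes identically. Suppose it does not, and let $W(h)$ be the lowest term in its Taylor series. This is a Lorentz invariant polynomial of degree $k\geq3$. By~(\ref{cov}), it is unchanged when the same tensor is added to all the $h_I$. We write $W_{IJ}(\cdot,\cdot)$ for its second derivative with respect to $h_I$ and $h_J$, and $vn$ for the symmetrized product of two vectors.

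Fix $h$, and let $e(\epsilon)$ be vielbeins with $S_A=0$ for the metrics defined by $\epsilon h$, analytic in $\epsilon$ and with $e(0)=1$. At these vielbeins $\cD=\cA-\cA_*$ is given by
\be
\cD(n)(\xi,\xi')=\epsilon^{k-2}\sum_{I,J}W_{IJ}(\xi_In,\xi'_Jn)+\cO(\epsilon^{k-1})~.
\ee
For any numbers $\zeta_I$, define $Z(\epsilon)$ by requiring that $\sigma_A(Z)$ and $Z_\cN$ keep the values which they have at the vacuum for $Z_I=\zeta_In$. These values of $\sigma_A$ are proportional to $n$, so $Z$ is a null vector of $\cA_*(n)$ by~(\ref{kernel}). The important property of $Z$ is that it is linear in $n$, to all orders in $\epsilon$.

Take $n$ timelike, and let $Y$ consist of the $\xi$ with $n\cdot\xi_I=0$ and $\sum_I\xi_I=0$. For small $\epsilon$ the form $\cA(n)$ is nondegenerate on $Y$, and~(\ref{schur}) becomes
\be
\cD(Z,Z)=\cD(Z,\cdot\,)\;\cA_Y^{-1}\;\cD(\,\cdot\,,Z)~.
\label{master}
\ee
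The right hand side starts at order $\epsilon^{2k-4}$. At the lower order $\epsilon^{k-2}$ we therefore obtain
\be
W_{IJ}(nn,nn)=0~.
\label{first}
\ee
This condition is not enough. For instance, the totally anti--symmetrized trace of five differences $h_I-h_J$ satisfies it and vanishes on diagonal metrics.\footnote{A similar phenomenon is known for null Lagrangians depending on second derivatives~\cite{bco}.}

We thus go to order $\epsilon^{2k-4}$. Define vectors $j_I$, cubic in $n$, by $j_I\cdot v=\sum_J\zeta_JW_{IJ}(vn,nn)$. They obey $n\cdot j_I=0$ by~(\ref{first}), and $\sum_Ij_I=0$ by the invariance of $W$ under a common shift. Using~(\ref{A0}), the coefficient of $\epsilon^{2k-4}$ on the right hand side of~(\ref{master}) is
\be
\frac2{n^2}\sum_{I,J}\cM^+_{IJ}\;j_I\cdot j_J~.
\label{pole}
\ee
On the left hand side this coefficient involves higher terms of $D$, which we do not know. However, it is a polynomial in $n$, because $Z$ is linear and $\cD$ quadratic in $n$. Hence the sum in~(\ref{pole}) is divisible by $n^2$, and it vanishes when $n$ is null. A real vector orthogonal to a null vector $n$ is either spacelike or proportional to $n$. Since $\cM^+$ is positive, every $j_I$ is proportional to $n$. As the $\zeta_J$ are arbitrary, this means that
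\be
W_{IJ}(vn,nn)=0\qquad\text{for}\qquad n^2=0~,\quad v\cdot n=0~.
\label{second}
\ee

This stronger condition suffices. Polarize $W$ into a $k$--linear form on symmetric tensors, with a fixed label $I$ in each slot. Since~(\ref{second}) holds for all $h$, it holds for any two slots, whatever is inserted in the others. Symmetric tensors are spanned by $\eta$ and by the squares $pp$ of null vectors, the latter spanning the traceless ones. We insert $p_1p_1,\ldots,p_sp_s$ in $s$ of the slots and $\eta$ in the rest. The result is a Lorentz invariant polynomial $\Pi(p_1,\ldots,p_s)$, quadratic in each vector, which we need only for null $p_i$.

For $s\leq3$, $\Pi$ is a polynomial in the scalar products~\cite{weyl}. On null vectors it vanishes for $s=1$. For $s=0,2,3$ it is a multiple of $1$, $(p_1\cdot p_2)^2$ and $(p_1\cdot p_2)(p_2\cdot p_3)(p_3\cdot p_1)$, respectively.

For $s\geq4$, fix generic null vectors $p_2,\ldots,p_s$, and let $q$ be the symmetric bilinear form with $q(p,p)=\Pi(p,p_2,\ldots,p_s)$. By~(\ref{second}), $q(v,p_i)=0$ for all $v$ orthogonal to $p_i$, so that $q(v,p_i)=\mu_i\,v\cdot p_i$. Since $q$ is symmetric and $p_i\cdot p_j\neq0$, all the $\mu_i$ have a common value $\mu$. Thus $q-\mu\eta$ annihilates $p_2,\ldots,p_s$. If $s\geq5$ these vectors span spacetime, so $q=\mu\eta$ and $\Pi$ vanishes for null $p_1$. If $s=4$, then $q-\mu\eta$ is a multiple of $\det(\,\cdot\,,p_2,p_3,p_4)^2$. On null vectors, $\Pi/\det(p_1,p_2,p_3,p_4)^2$ is then independent of $p_1$. The same argument applies to each of the other vectors, so this ratio is a constant.

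The polarized form with $s$ traceless arguments $X_1,\ldots,X_s$, and $\eta$ in the other slots, is therefore either zero or a multiple of
\be
1~,\qquad\tr X_1X_2~,\qquad\tr X_1X_2X_3~,\qquad\langle X_1X_2X_3X_4\rangle~,
\ee
for $s=0,2,3,4$, respectively. None of these vanishes when all the $X_i$ equal $\mathrm{diag}(3,-1,-1,-1)$. But $W$ vanishes on diagonal matrices, and so does its polarization. All the multiples are zero, and hence $W=0$, contrary to our assumption. We conclude that $V=V_*$, which completes the proof that (i) implies (ii).

\section{Degrees of freedom of the nonlinear theory}
\label{sc:dof}

We finally carry out the constraint analysis for an arbitrary tree potential. No restriction is placed on the fields, except that they and their first few spatial derivatives lie in a neighborhood of the vacuum. We introduce the three--forms
\be
T_{Ia}=\frac16\sum_{J,K,L}\beta^{IJKL}\epsilon_{abcd}\,e_J{}^b\wedge e_K{}^c\wedge e_L{}^d~,\qquad
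\d x^\mu\wedge T_{Ia}=T^\mu_{Ia}\,\d^4x~,
\ee
so that $T^\mu_{Ia}=\partial\Phi/\partial e_{I\mu}{}^a$. The components $T^0_{Ia}$ contain only the spatial vielbeins $e_{Ii}$, and $\Phi=\sum_Ie_{I0}{}^aT^0_{Ia}$.

The relative frames and the relative shifts are uniquely determined by $S_A=0$ together with the shift equations
\be
\cH_{Ii}+e_{Ii}{}^aT^0_{Ia}=0~,\qquad I<\cN~.
\label{shift}
\ee
Let $\cK$ be the space of the $\xi$ with $\d t\wedge\sigma_A(\xi)=0$. It depends only on the $e_{Ii}$, and the time components of $S_A=0$ state that $e_{I0}$ belongs to it. Through~(\ref{adm}), $\cK$ is parameterized linearly by the $\cN$ lapses and by one shift $N^i=N^i_\cN$, as one checks at the vacuum. Replacing $e_{I0}$ by another element of $\cK$ affects neither $S_A=0$ nor~(\ref{shift}). Consequently, up to a common Lorentz transformation, the $e_{Ii}$ are functions on phase space, independent of the lapses~\cite{hsm}. Since $\sum_Ie_{Ii}{}^aT^0_{Ia}=0$ identically, the Hamiltonian~(\ref{ham}) reduces to
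\be
H=\int\d^3x\,\Big[\sum_IN_IC_I+N^iP_i\Big]~,\qquad
C_I=\cH_I+\nu_I^aT^0_{Ia}~,\qquad P_i=\sum_I\cH_{Ii}~.
\ee
The $P_i$ generate spatial diffeomorphisms. The spatial components $\omega_{Ii}$ of the torsion--free spin--connections are also independent of the lapses, see~(\ref{gauss}).

To find $\dot C_I$ we use the Bianchi identities, as in the covariant analyses of~\cite{dmz,abm}. Evolve any initial data by Hamilton's equations, with arbitrary lapses near one. (Only finitely many time derivatives at the initial time are needed.) Along this evolution, the variation of the action is
\be
\delta S=-\int\d^4x\,\Big[\sum_IC_I\,\delta N_I+P_i\,\delta N^i\Big]~.
\ee
Hence $E^\mu_{Ia}=\delta S/\delta e_{I\mu}{}^a$ is pointwise linear in $C$ and $P$. The Bianchi identity of the $I$--th Einstein--Hilbert term gives $D_{I\mu}E^\mu_{Ia}=-D_{I\mu}T^\mu_{Ia}$, where $D_I=\d+\omega_I$. We contract this with an element $\xi'\in\cK$ with lapses $N'_I$. Since $\dot P_i$ is linear in the constraints, the left hand side reduces to $-\sum_IN'_I\dot C_I$, and
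\be
\sum_IN'_I\,\dot C_I\simeq\sum_\alpha\Theta_\alpha~,\qquad
\Theta_\alpha\,\d^4x=\sum_{I\in\alpha}\xi_I'^a\,D_IT^\alpha_{Ia}~.
\label{bianchi}
\ee
Here $T^\alpha$ is the contribution of the block $\alpha$, and $\simeq$ denotes equality up to terms linear in $C$, $P$ and their spatial derivatives. The cosmological terms drop out because $D_Ie_I=0$.

The vanishing of torsion also gives $D_Ie_J=(\omega_I-\omega_J)\wedge e_J$, so that
\be
\Theta_\alpha\,\d^4x=\frac12\sum\beta_\alpha^{IJKL}\epsilon_{abcd}\,\xi_I'^a\,(\omega_I-\omega_J)^b{}_f\wedge e_J{}^f\wedge e_K{}^c\wedge e_L{}^d~.
\label{theta}
\ee
The terms containing $\omega_{I0}$ cancel for $\xi'\in\cK$, as we show in Appendix~\ref{sc:details}. What remains is bilinear in $\xi'_I$ and $e_{I0}$, with coefficients that are functions on phase space.

This bilinear form is anti--symmetric. Indeed, $\int\Phi_\alpha$ is invariant under the diffeomorphism generated by any vector field $v$, which acts as ${\cal L}_ve_I=D_I(\iota_ve_I)-(\iota_v\omega_I)e_I$. The last term is a Lorentz transformation, under which $\Phi_\alpha$ is stationary. Integrating by parts, we find that $\Theta_\alpha=0$ for $\xi'_I=\iota_ve_I$. For $v=\partial_t$ this gives the anti--symmetry, and for spatial $v$ it shows that the common shift drops out. Hence $\Theta_\alpha=\sum\Theta_\alpha^{IJ}N'_IN_J$, and
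\be
\{C_I(x),C_J(y)\}\simeq\Theta^{IJ}\,\delta^3(x-y)~,\qquad
\Theta^{IJ}=-\Theta^{JI}=\sum_\alpha\Theta^{IJ}_\alpha~.
\label{CC}
\ee

For a pair, $\Theta_\alpha^{IJ}$ has a single independent entry. The danger lies in the larger blocks, where a generic anti--symmetric matrix would fix lapses instead of providing constraints. Let $\nu$ be the future unit vector orthogonal to the spatial components $u_i$ of the block, and define
\be
U_{ij}=u_i\cdot u_j~,\qquad\ell(N)=-\nu\cdot u_0=\sum_{I\in\alpha}\ell^IN_I~.
\ee
At the vacuum $\ell^I=r_I$, so the $\ell^I$ and $\ell(N)$ are nonzero nearby. Consider the vectors
\be
\xi'_I=s_I\,\nu~,\qquad\sum_{I\in\alpha}r_Is_I=0~.
\label{special}
\ee
They do not change $u$, and they change $e_I{}^a\wedge u_a$ by $s_I\,\d t\wedge(\nu\cdot u)=0$. They therefore satisfy the conditions defining $\cK$ within the block, and their lapses $N'_I=-s_I\,\nu\cdot\nu_I$ fill the hyperplane $\ell(N')=0$. For these vectors $\d u$ cancels in~(\ref{bianchi}). With $\Omega=\sum_Ir_Is_I\omega_I$, and using~(\ref{ident}), we get
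\be
\Theta_\alpha\,\d^4x=\frac c2\,\epsilon_{abcd}\,\nu^a\,\Omega^b{}_f\wedge u^f\wedge u^c\wedge u^d
=-c\,\det u\;(u^{-1})_b{}^\mu\,(\Omega_\mu\nu)^b\;\d^4x~.
\ee
The vector $\Omega_\mu\nu$ is orthogonal to $\nu$, while $(u^{-1})_b{}^0$ is proportional to $\nu_b$. Only spatial values of $\mu$ contribute, and $\det u=\ell(N)\sqrt{\det U}$. Thus
\be
\Theta_\alpha=-c\,\ell(N)\sqrt{\det U}\,\sum_{I\in\alpha}r_Is_I\,\kappa_I~,\qquad
\kappa_I=U^{ij}\,u_{ia}\,(D_{Ij}\nu)^a~.
\label{kappa}
\ee
The function $\kappa_I$ is the mean curvature of the time slice, computed with the frame $u$ and the connection $\omega_I$.

Eq.~(\ref{kappa}) shows that $\Theta_\alpha$ vanishes when both of its arguments lie in the hyperplane $\ell=0$. An anti--symmetric form with this property can be written as
\be
\Theta^{IJ}_\alpha=\chi^I\ell^J-\chi^J\ell^I~.
\label{simple}
\ee
It has only $|\alpha|-1$ independent entries, which are equivalent to the differences of the $\kappa_I$. Moreover, since $\ell(N)\neq0$, the equations $\sum_J\Theta_\alpha^{IJ}N_J=0$ imply $\Theta^{IJ}_\alpha=0$. The last statement is trivially true for a pair.

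We can now impose $\dot C_I=0$. Take a block which meets the rest of the tree in at most one label. For its other labels, $\dot C_I=0$ reads $\sum_J\Theta^{IJ}_\alpha N_J=0$, and for the shared label the same equation follows by anti--symmetry. Hence $\Theta_\alpha^{IJ}=0$. We remove this block and repeat the argument. It follows that the conservation of the $C_I$ is equivalent to
\be
\Theta^{IJ}=0\quad\text{for each pair }\{I,J\}~,\qquad
\kappa_I=\kappa_J\quad\text{within each determinant}~.
\label{secondary}
\ee
These are $\sum_\alpha(|\alpha|-1)=\cN-1$ constraints on phase space, valid for arbitrary boosts. When they hold, all the $C_I$ commute weakly.

It remains to conserve~(\ref{secondary}). On the surface of all the constraints, write $\{\Theta^{IJ},\int fC_K\}=L^{IJ}_Kf$, where $L^{IJ}_K$ is a linear differential operator. The Jacobi identity applied to~(\ref{CC}) gives
\be
\int\d^3x\,\Big[f_1f_2\,L^{IJ}_Kf_3+f_2f_3\,L^{JK}_If_1+f_3f_1\,L^{KI}_Jf_2\Big]=0~.
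\label{jacobi}
\ee
Let $I\neq J$ belong to a block $\alpha$. If $\Theta^{KI}$ vanishes identically, the last term is absent, and $f_1L^{IJ}_Kf_3=-f_3L_I^{JK}f_1$. Taking $f_1$ locally constant, we see that $L^{IJ}_K$ contains no derivatives. Up to the exchange of $I$ and $J$, this covers $K=I$ and $K=J$. It also covers all $K\notin\alpha$, because in a tree such a label cannot share blocks with both $I$ and $J$. If $K$ is a third member of $\alpha$, eq.~(\ref{simple}) gives $\ell^K\Theta^{IJ}+\ell^I\Theta^{JK}+\ell^J\Theta^{KI}=0$. This expresses $L^{IJ}_K$ through $L^{JK}_K$ and $L^{KI}_K$, which contain no derivatives by the previous case.

The conservation of~(\ref{secondary}) is therefore a system of $\cN-1$ algebraic linear equations for the $\cN$ lapses. At the vacuum it reads (see Appendix~\ref{sc:details})
\be
\dot\Theta^{IJ}=-\frac32\,\cM^{IJ}\Big[\frac{(\cM N)_I}{M_I^2}-\frac{(\cM N)_J}{M_J^2}\Big]=0~.
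\label{last}
\ee
Since the graph of $\cM$ is connected, $(\cM N)_I/M_I^2$ must be independent of $I$. Then $\sum_I(\cM N)_I=0$ forces $\cM N=0$, so that all the lapses are equal. The system thus has maximal rank at the vacuum, and hence also nearby. It fixes the ratios of the lapses, and the algorithm ends.

The combination of the $C_I$ with these ratios is first class, as are the three $P_i$. The other $\cN-1$ combinations commute weakly among themselves, and their brackets with~(\ref{secondary}) form an invertible matrix. Together with~(\ref{secondary}), they give $2(\cN-1)$ second class constraints. Out of the $12\cN$ components of the spatial metrics and their momenta there remain
\be
12\,\cN-2\cdot4-2(\cN-1)=2\,\big[2+5(\cN-1)\big]~,
\ee
which establishes (iii).

\section{Conclusions and outlook}
\label{sc:concl}

We have found all the analytic covariant potentials which complete a FP mass matrix with positive masses and retain its lapse constraints. The vielbein products introduced in~\cite{gp,hiro} did not have to be assumed, since they follow from this requirement. The resulting theories are the trees of pair couplings and determinants, and near the vacuum each of them has the same number of degrees of freedom as its linearization.

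Much of the nonlinear theory can be read off from the mass matrix, in the basis of the Einstein--Hilbert terms. Every block of its graph must be fully connected, with $\cM^{IJ}=-c\,r_Ir_J$ for $I\neq J$. For example, four mutually coupled metrics require
\be
\cM^{12}\cM^{34}=\cM^{13}\cM^{24}=\cM^{14}\cM^{23}~.
\ee
A pair contributes one parameter to $\cM$, and a larger block contributes $|\alpha|$. The admissible matrices thus depend on at most $3(\cN-1)/2$ parameters out of $\cN(\cN-1)/2$, and for $\cN\geq4$ a generic one has no completion. An admissible matrix determines the potential up to two further constants for each pair. If one also demands, as in~\cite{gp}, that $\Phi$ be even in each vielbein, this freedom disappears and the determinants are excluded. The only survivors are then the trees built from the coupling $\langle e_I^2e_J^2\rangle$ of chiral gravity.

Our result also shows that a ghost--free potential is fixed by its values on diagonal metrics. Consider the expression $\sqrt{-g_1}\det\big(r_1+r_2\sqrt{g_1^{-1}g_2}+r_3\sqrt{g_1^{-1}g_3}\,\big)$, of the type discussed in~\cite{hsm} for restricted configurations. It agrees with the determinant theory on diagonal metrics, but for $g_1=\eta$ it lacks the term $f$ in~(\ref{quartic}). Taken as a potential for three unrestricted metrics, it therefore violates (i).

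Cosmological terms do not contribute to $\cA(n)$, so the equivalence of (i) and (ii) extends to proportional de Sitter and anti--de Sitter vacua with positive FP masses. Our other assumptions are more substantial. We have not considered derivative couplings, additional massless gravitons, or backgrounds which break Lorentz invariance, around which other potentials are known to exist~\cite{branches}. The count of Section~\ref{sc:dof} holds near the Minkowski vacuum, and the ranks on which it depends may drop at large fields. Finally, the absence of the Boulware--Deser mode does not by itself make the evolution hyperbolic. The explicit constraints~(\ref{secondary}) may be a useful starting point for studying this question in the determinant theories.

\appendix
\def\theequation{\thesection.\arabic{equation}}
\setcounter{equation}{0}

\section{Technical details}
\label{sc:details}

The signature is $(-,+,+,+)$ and $\epsilon_{0123}=\epsilon^{0123}=1$. Spacetime and Lorentz indices are summed when repeated, while sums over the labels $I,J,\ldots$ are written out. The multilinear form is
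\be
\langle ABCD\rangle=\frac1{4!}\,\epsilon^{\mu\nu\rho\sigma}\epsilon_{abcd}\,A_\mu{}^aB_\nu{}^bC_\rho{}^cD_\sigma{}^d~.
\ee
It obeys $\langle111F\rangle=\frac14\tr F$ and $\langle11FG\rangle=\frac1{12}(\tr F\,\tr G-\tr FG)$, which give~(\ref{expand}). For an invertible frame $u$ we have
\be
\frac12\,\epsilon_{abcd}\,\d x^\mu\wedge u^f\wedge u^c\wedge u^d=\det u\,\big[(u^{-1})_a{}^\mu\,\delta_b^f-(u^{-1})_b{}^\mu\,\delta_a^f\big]\,\d^4x~.
\label{ident}
\ee

A block of a connected graph is a maximal connected subgraph which cannot be disconnected by deleting one of its vertices. We use the following standard facts~\cite{diestel}. Every edge and every cycle lies in exactly one block. The graph joining the blocks to their vertices is a tree. In a block with at least three vertices, each vertex has at least two neighbors, and any two edges lie on a common cycle.

The spatial components of each spin--connection are determined by the Gauss--Weingarten equations
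\be
\partial_ie_j+\omega_ie_j=\Gamma^l_{ij}(\gamma)\,e_l+k_{ij}\,\nu~,\qquad
\partial_i\nu+\omega_i\nu=k_i{}^j\,e_j~,
\label{gauss}
\ee
where the label $I$ is suppressed. The extrinsic curvature $k_{ij}$ is the usual function of $\gamma_{ij}$ and its momentum, so no lapse or shift appears.

To see that $\omega_{I0}$ drops out of~(\ref{theta}), consider the Lorentz variation of $\Phi_\alpha$ with parameters $\lambda_I$. Differentiate it along $e_I+s\,\xi'_I\d t$. Using the invariance of $\epsilon_{abcd}$ to move $\lambda_I$ from $\xi'_I$ to the other three factors, we obtain
\be
\frac{\d}{\d s}\,\delta_\lambda\Phi_\alpha\,\d^4x=\frac12\sum\beta_\alpha^{IJKL}\epsilon_{abcd}\,\xi_I'^a\,(\lambda_J-\lambda_I)^b{}_f\,\d t\wedge e_J{}^f\wedge e_K{}^c\wedge e_L{}^d~.
\ee
For $\lambda_I=\omega_{I0}$ this is minus the part of~(\ref{theta}) in question. It vanishes for $\xi'\in\cK$, because the two--forms of the block vanish along the whole line, and so does $\delta_\lambda\Phi_\alpha$.

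Since the operators $L^{IJ}_K$ contain no derivatives, their vacuum values can be computed from homogeneous fields $e_I=\mathrm{diag}(N_I,a_I,a_I,a_I)$. The Lagrangian is
\be
{\cal L}=-\sum_I\frac{3M_I^2a_I\dot a_I^2}{N_I}-\sum_{I,J,K,L}\beta^{IJKL}N_Ia_Ja_Ka_L~,
\ee
and the brackets of its lapse constraints are
\be
\Theta^{IJ}=3\sum_{K,L}\beta^{IJKL}a_Ka_L\,\Big(\frac{\dot a_J}{N_J}-\frac{\dot a_I}{N_I}\Big)~,
\ee
in agreement with~(\ref{kappa}). At $a_I=1$ and $\dot a_I=0$, the equations of motion give $\frac{\d}{\d t}(\dot a_I/N_I)=-(\cM N)_I/(2M_I^2)$, from which~(\ref{last}) follows.

\end{document}
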